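\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage,paralist,hyperref}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}
\def\<{\langle}
\def\>{\rangle}
\def\per{\barwedge}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\Res}{\mathsf{Res}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Groups of Projectivities of Non-Simply Laced Type via Rank One Subgroups}
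\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polar spaces, projectivities, root groups, Hua subgroups}

\begin{abstract}
We give a short proof of the theorem of Busch and Van Maldeghem on the special and general projectivity groups of thick polar spaces of rank at least $3$. The special group of a residue is generated by its root groups and by the Hua subgroups of the neighbouring nodes of the diagram, and one explicit element extends it to the general group. The argument also covers type $\mathsf{F_4}$. Some of the groups turn out to be smaller than previously stated, and we determine them exactly.
\end{abstract}
\maketitle

\section{Introduction}

Projectivity groups of generalised polygons were studied by Knarr \cite{Kna}, and those of spherical buildings of simply laced type by Busch, Schillewaert and Van Maldeghem \cite{BSM}. Polar spaces and buildings of type $\mathsf{F_4}$ are the subject of \cite{BM}. The method there is to decompose a closed chain of perspectivities into chains of length three or four. This needs theorems on common opposites and on the connectivity of opposite geometries, a geometric analysis of the short chains for each kind of residue, and extra arguments for small fields. In this article we prove the main theorem of \cite{BM} without any of these steps.

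With the terminology of Section~\ref{pre}, the result reads as follows.

\begin{theo}\label{main}
Let $U$ be a singular subspace of dimension $d$ of a thick polar space $\Delta$ of rank $r\geq3$. Let $\sigma$ be the involution of the form defining $\Delta$ or, if $\Delta$ is non-embeddable, the standard involution of its Cayley algebra $\OO$, whose centre we call $\K$.
\begin{compactenum}[$(i)$]
\item If $1\le d\leq r-2$, then $\Pi^+_\leq(U)$ is the full linear group of $U$, and $\Pi_\leq(U)$ is obtained by adjoining a duality with companion anti-automorphism $\sigma$. (For a line over $\OO$, these are the group $\PGL_2^+(\OO)$ and the permutation $\sigma$.)
\item Let $d=r-1$. If $\Delta$ is embeddable, then $\Pi^+(U)$ is generated by the elations and the homologies with factor in the norm set, the elations being redundant unless that set is $\{1\}$. Adjoining a duality with companion anti-automorphism $\sigma$ gives $\Pi(U)$. If $\Delta$ is non-embeddable, then $\Pi^+(U)$ is the full projective group of the plane $U$, and adjoining a standard polarity gives $\Pi(U)$.
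\item Let $d\leq r-2$ and let $\Delta$ be embeddable. If $\Delta$ is separable orthogonal, then $\Pi_\geq^+(U)$ is generated by the products of two reflections; the group $\Pi_\geq(U)$ equals $\Pi_\geq^+(U)$ for odd $d$, and is generated by all reflections for even $d$. Otherwise $\Pi_\geq^+(U)=\Pi_\geq(U)$ is generated by all reflections, and also by the products of two reflections unless $\Delta$ is symplectic over $\FF_2$ and $d\geq r-3$.
\item Let $d\leq r-2$ and let $\Delta$ be non-embeddable. Then $\Pi_\geq^+(U)=\Pi_\geq(U)$. For a point, this is the group $\mathsf S_2^0(\OO)$ of direct similitudes generated by the root elations and the maps \eqref{ht}. For a line, it consists of the elements of $\PGL_2(\K)$ whose determinant is a norm of $\OO$.
\end{compactenum}
\end{theo}

This covers every case of \cite[Theorem~1]{BM}. We have regrouped parts $(iii)$ and $(iv)$, and the dualities in $(i)$ are those of \cite[Section~7.1.1]{BM}. In three places the statement in \cite{BM} cannot hold as written, and Theorem~\ref{main} corrects it.
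\begin{compactenum}[$(a)$]
\item The groups in $(iv)$ are given there as the group of all direct similitudes and as $\PGL_2(\K)$. Both are too large already for the real octonions (Example~\ref{real}).
\item A reflection is described there as a collineation fixing a geometric hyperplane pointwise. Our reflections fix a hyperplane of the ambient projective space. In rank at least $2$ the two notions agree, except in one family of quaternion quadrangles (Lemma~\ref{geom}). In that family the theorem can fail for the wider notion (Example~\ref{quat}).
\item The provisos on the norm set in $(ii)$ and on $\FF_2$ in $(iii)$ are necessary.
\end{compactenum}
The groups for type $\mathsf{F_4}$ come at little extra cost, and we list them in Theorem~\ref{F4}.

Several ideas are taken from earlier work. That the special projectivity group is induced by a parabolic subgroup (Proposition~\ref{knarr}) is due to Knarr in rank $2$, and to \cite[Theorem~A]{BSM} and \cite[Theorem~3.1]{BM} in general; we include a proof. For simply laced Chevalley groups, the induced group is computed from coroots in \cite[Section~8.1]{BSM}. The introduction of \cite{BM} raises the possibility of extending that method, leaving open how to treat skew fields and groups of mixed type. We carry out such an extension, with Hua subgroups in the place of coroots. It rests on the classical Bruhat argument of Steinberg and Tits (compare \cite[Chapter~7]{AB}). Our use of orthogonal long roots is a variant of the polar closed types of \cite{BSM}, and the factorisation of Eichler transformations into reflections is classical (compare \cite{Die,HO}). No result of \cite{BM} or \cite{BSM} is assumed.

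Section~\ref{pre} collects the standard facts that we use, and Section~\ref{red} contains the reduction. Embeddable polar spaces are treated in Sections~\ref{upper} and~\ref{lower}, non-embeddable ones in Section~\ref{nonemb}, and type $\mathsf{F_4}$ in Section~\ref{secF4}.

\section{Preliminaries}\label{pre}

\subsection{Root groups and projectivities}
Maps act on the left. Let $\Delta$ be a thick irreducible spherical Moufang building of type $\mathsf A_2$, $\mathsf B_r$, $\mathsf C_r$ or $\mathsf F_4$; the Moufang property is automatic in rank at least $3$. For opposite simplices $F,F'$, projection is an isomorphism $F\per F'\colon\Res(F)\to\Res(F')$, called a \emph{perspectivity}. A \emph{projectivity} is a product of perspectivities. The projectivities from $\Res(F)$ to itself form the group $\Pi(F)$, and those of even length form the subgroup $\Pi^+(F)$, of index at most $2$. The residue of a singular subspace $U$ of a polar space has a lower part (the subspaces of $U$) and an upper part (the singular subspaces through $U$). The subscripts $\leq$ and $\geq$ denote the groups induced on these parts.

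Fix an apartment $\Sigma$ and a chamber $C$ of $\Sigma$. We identify the roots of $\Sigma$ with a root system $\Phi$, with simple roots $\alpha_i$ $(i\in I)$ and Weyl group $W=\<s_i\mid i\in I\>$. The root groups $U_\alpha$ generate the \emph{little projective group} $G$. Let $F\subseteq C$ be a non-empty simplex of cotype $J$, and let $\Phi_J$ be the subsystem spanned by the $\alpha_j$, $j\in J$. We use the following standard facts; for the first two see \cite[Chapter~7]{AB}.
\begin{compactenum}[(M1)]
\item The group $G$ is transitive on ordered pairs of opposite chambers. For $\beta\neq\pm\alpha$, the group $[U_\alpha,U_\beta]$ lies in the group generated by the $U_\gamma$ with $\gamma\in\mathbb R_{>0}\alpha+\mathbb R_{>0}\beta$. For $\alpha\in\Phi_J$, the group $U_\alpha$ acts faithfully on $\Res(F)$, as a root group.
\item For $1\ne u\in U_\alpha$, a unique element $m(u)\in U_{-\alpha}uU_{-\alpha}$ stabilises $\Sigma$. It induces the reflection in $\alpha$. By uniqueness, $m(u)^{-1}=m(u^{-1})$, and $n\,m(u)n^{-1}=m(nun^{-1})$ whenever $n$ stabilises $\Sigma$.
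\item The group $U_F=\<U_\alpha\mid \alpha\in\Phi^+\setminus\Phi_J\>$ acts trivially on $\Res(F)$ and transitively on the simplices opposite $F$ \cite[Proposition~24.21]{MPW}.
\item In any thick spherical building, two chambers have a common opposite \cite[3.30]{Tits}. An automorphism fixing an apartment pointwise, and all chambers adjacent to one of its chambers, is trivial \cite[4.1.1]{Tits}. We refer to this as \emph{rigidity}.
\end{compactenum}
Put $X_i=\<U_{\alpha_i},U_{-\alpha_i}\>$. Its \emph{Hua subgroup}
\[H_i=\<m(u)m(v)\mid u,v\in U_{\alpha_i}\setminus\{1\}\>\]
fixes $\Sigma$ pointwise. Let $P_i$ be the set of chambers equal or $i$-adjacent to $C$. These correspond bijectively to the roots of $\Delta$ bounded by the wall $\partial\alpha_i$, and hence to the conjugates of $U_{\alpha_i}$ in $X_i$, each conjugate fixing exactly its own chamber. In this way \emph{every automorphism that stabilises $\{U_{\alpha_i},U_{-\alpha_i}\}$ acts on $P_i$, by conjugation}.

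\subsection{Embeddable polar spaces}\label{emb}
Let $\LL$ be a skew field with an anti-automorphism $\sigma$, where $\sigma^2=\id$. Let $\eps=\pm1$ and $\Lambda=\{t-\eps t^\sigma\mid t\in\LL\}$. By \cite[Chapter~8]{Tits}, an embeddable polar space of rank $r\geq3$ consists of the subspaces of a right vector space $V=\bigoplus_{i=1}^r(e_i\LL\oplus e_{-i}\LL)\oplus V_0$ on which the forms
\[q(v)=\sum_{i=1}^r x_{-i}^\sigma x_i+g_0(v_0,v_0)+\Lambda,\qquad f(v,w)=\sum_{i=1}^r(x_{-i}^\sigma y_i+\eps x_i^\sigma y_{-i})+f_0(v_0,w_0)\]
vanish. Here $v=v_0+\sum e_jx_j$ and $w=w_0+\sum e_jy_j$, the form $g_0$ is $\sigma$-sesquilinear, $f_0(a,b)=g_0(a,b)+\eps g_0(b,a)^\sigma$, and $q$ is anisotropic on $V_0$. One can take $\eps=1$, except for symplectic spaces in characteristic not $2$, where $\eps=-1$ and $\Lambda=\LL$. We use this notation for every $r\geq1$. We regard $q(v)$ as a subset of $\LL$. Then $q(v+w)=q(v)+q(w)+f(v,w)$, and $\lambda\in q(v)$ implies
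\[\eps\lambda^\sigma\in q(v),\qquad t^\sigma\lambda t\in q(vt),\qquad \lambda+\eps\lambda^\sigma=f(v,v).\]

Let $T$ be the set of non-zero elements of $\bigcup_{a\in V_0}q(a)$. Thickness means $T\neq\varnothing$. The set $T$ is closed under $\lambda\mapsto\eps\lambda^\sigma$ and under $\lambda\mapsto\lambda^{-\sigma}=\lambda^{-\sigma}\lambda\lambda^{-1}$. We call $\eps TT$ the \emph{norm set}; Remark~\ref{normset} shows that this agrees with \cite{BM}. The space is \emph{separable orthogonal} if $\Lambda=0$ and $\rad f=0$. In every other case there are $a\in\rad f$ (possibly $a=0$) and $0\neq\lambda\in q(a)$.

A \emph{reflection} is a non-trivial isometry of $(q,f)$ fixing a linear hyperplane pointwise, or the collineation it induces. For $a\in V$ and $0\neq\lambda\in q(a)$, the map
\[s_{a,\lambda}\colon v\mapsto v-a\lambda^{-1}f(a,v)\]
is the identity if $a\in\rad f$, and a reflection otherwise. If $v,w$ are singular and $f(w,v)\neq0$, then the reflection $s[v,w]:=s_{v-w,-f(w,v)}$ maps $v$ to $w$.

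Let $\Sigma$ be given by the $e_{\pm i}$, and let $C$ consist of the subspaces $\<e_1,\dots,e_k\>$. Fix $i>0$, and write $(x,v,y)$ for $e_ix+v+e_{-i}y$, where $v\in\<e_i,e_{-i}\>^\perp$. For $t\in\LL^\times$, $a\in\<e_i,e_{-i}\>^\perp$ and $\lambda\in q(a)$, we have the isometries
\begin{gather*}
d_i(t)\colon(x,v,y)\mapsto(tx,v,t^{-\sigma}y),\qquad \omega_i\colon(x,v,y)\mapsto(\eps y,v,x),\\
u_i(a,\lambda)\colon(x,v,y)\mapsto(x-f(a,v)-\lambda y,\;v+ay,\;y).
\end{gather*}
Substitution gives, with $\lambda'=\eps\lambda^\sigma\neq 0$ in the second formula,
\begin{equation}\label{eichler}
u_i(a,\lambda)u_i(b,\mu)=u_i(a+b,\lambda+\mu+f(a,b)),\qquad s_{a,\lambda'}\,u_i(a,\lambda)=s_{a+e_i\lambda',\lambda'}.
\end{equation}
The root groups are the groups $\{u_i(a,0)\mid a\in e_j\LL\}$ with $j\neq\pm i$, the groups $\{u_i(a,\lambda)\mid a\in V_0,\lambda\in q(a)\}$, and their conjugates under $\omega_i$. The group $U_{\alpha_r}$ is the one of the second kind with $i=r$.

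For $i<r$, the groups $U_{\pm\alpha_i}$ act on $\<e_i,e_{i+1}\>$ by elementary matrices, so the elements $m(u)$ act by $\left(\begin{smallmatrix}0&t\\-t^{-1}&0\end{smallmatrix}\right)$. Hence
\begin{equation}\label{Hi}
H_i=\<d_i(t)d_{i+1}(t^{-1})\mid t\in\LL^\times\>\qquad(i<r).
\end{equation}
For $a\in V_0$ and $0\ne\lambda\in q(a)$, the element $m_i(a,\lambda):=m(u_i(a,\lambda))$ is
\begin{equation}\label{mi}
m_i(a,\lambda)\colon(x,v,y)\mapsto(-\lambda y,\;s_{a,\lambda}(v),\;-\eps\lambda^{-\sigma}x).
\end{equation}
Indeed, write it as $u'u_i(a,\lambda)u''$, where $u'$ and $u''$ fix $e_{-i}$, and $u'(x,v,y)=(x,v+bx,*)$. The image $u'(-\lambda,a,1)$ of $e_{-i}$ lies in $e_i\LL$, so it is $-e_i\lambda$, and $b=a\lambda^{-1}$. This gives the middle coordinate in \eqref{mi}, and the last one follows because $f$ is preserved.

\subsection{Non-embeddable polar spaces and buildings of type $\mathsf{F_4}$}\label{exc}
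Let $\A$ be a quadratic alternative division algebra over a field $\K$, with standard involution $a\mapsto\overline a$ and norm $\nu(a)=a\overline a$. We need two models.

Let $Q_n(\A)$ be the quadric of Section~\ref{emb} with $r=n$, $\LL=\K$, $\sigma=\id$, $\eps=1$, $V_0=\A$ and $q|_{V_0}=\nu$. For $i<n$, we give $P_i$ the coordinate $k\in\K\cup\{\infty\}$ through the vectors $e_{i+1}+e_ik$. We give $P_n$ the coordinate $a\in\A\cup\{\infty\}$ through the vectors $-e_n\nu(a)+a+e_{-n}$. For $t\in\A^\times$, the map
\begin{equation}\label{ht}
h_t\colon\quad e_i\mapsto e_i\nu(t),\qquad e_{-i}\mapsto e_{-i}\quad(1\le i\le n),\qquad a\mapsto ta\quad(a\in\A)
\end{equation}
is a similitude with factor $\nu(t)$. It induces $a\mapsto ta$ on $P_n$ and the identity on the other $P_i$. Let $\mathsf S_n^0(\A)$ be the collineation group generated by the root groups and the $h_t$. Let $\mathsf S_n(\A)$ be generated by $\mathsf S_n^0(\A)$ and the $d_1(k)$, $k\in\K^\times$.

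The plane $\PG(2,\A)$ has points $(x,y)$, $(m)$, $(\infty)$, and lines $[m,c]$ (with equation $y=mx+c$), $[x]$, $[\infty]$. Take for $\Sigma$ the triangle $(0,0),(0),(\infty)$, and $C=\{(\infty),[\infty]\}$. The simple root groups consist of the maps $(x,y)\mapsto(x,y+mx)$ and $(x,y)\mapsto(x+a,y)$. The points $(m)$ give a coordinate on $P_1$, and the lines $[x]$ give one on $P_2$. The rule
\[\delta\colon(x,y)\mapsto[\overline y^{-1}\overline x,\overline y^{-1}]\qquad(y\neq0)\]
defines a \emph{standard polarity} \cite[Section~6.2]{PM}. It maps each vertex of the triangle to the opposite side, $[m,0]$ to $(\overline m^{-1})$, and $[x]$ to $(-\overline x^{-1},0)$. So it acts on $P_1$ and $P_2$ by $a\mapsto\pm\overline a^{-1}$. Let $\PSL_3(\A;\K)$ be the group generated by the elations and the homologies $(x,y)\mapsto(kx,ky)$, $k\in\K^\times$.

For the building $\mathsf F_4(\K,\A)$ we take orthonormal vectors $\xi_0,\dots,\xi_3$ and the simple roots
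\[\xi_0-\xi_1-\xi_2-\xi_3,\qquad 2\xi_3,\qquad \xi_2-\xi_3,\qquad \xi_1-\xi_2,\]
numbered $1,2,3,4$. For the thick non-embeddable polar space over $\A=\OO$ we take the last three, numbered $3,2,1$. The classification \cite[Chapters~9 and~10]{Tits}, in the form of \cite[Chapter~40]{TW}, provides coordinates on the $P_i$, in $\K\cup\{\infty\}$ for long $\alpha_i$ and in $\A\cup\{\infty\}$ for short $\alpha_i$, with the following property. The residue of the double bond is $Q_2(\A)$, and that of the two short nodes is $\PG(2,\A)$, with the end node carrying the coordinate $m$. In type $\mathsf F_4$, the residues of types $\{1,2\}$ and $\{1,2,3\}$ are $\PG(2,\K)$ and $Q_3(\A)$. In each case the coordinates are those of the model.

\section{A general reduction theorem}\label{red}

\begin{prop}\label{knarr}
The group $\Pi^+(F)$ is the group induced on $\Res(F)$ by the stabiliser $G_F$. If $n\in G$ maps $F$ to an opposite simplex, then $\Pi(F)$ is generated by $\Pi^+(F)$ and $\rho_n:=(nF\per F)\circ n$.
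\end{prop}

\begin{proof}
Let $F_1$ and $F_3$ be opposite $F_2$. By (M3), some $g\in G$ is trivial on $\Res(F_2)$ and maps $F_1$ to $F_3$. Automorphisms commute with projections, so $g$ induces $F_1\per F_2\per F_3$. Thus every even projectivity is induced by an element of $G$.

Conversely, let $E$ be a simplex of the type of $F$. Call $g\in G$ \emph{good} if $g\colon\Res(E)\to\Res(gE)$ is an even projectivity. This does not depend on $E$. Indeed, by (M4) there is an even projectivity $\pi$ from $E$ to any other simplex $E'$ of that type, and on $\Res(E')$ we have $g=(g\pi g^{-1})\circ g|_{\Res(E)}\circ\pi^{-1}$. Hence the good elements form a subgroup. As $\Phi$ is irreducible, every root $\alpha$ has a $W$-conjugate in $\Phi^+\setminus\Phi_J$. By (M3), the group $U_\alpha$ is then trivial on some $\Res(E)$, so its elements are good. Therefore all elements of $G$ are good. This proves the first assertion, and shows that $\rho_n$ is a projectivity of odd length.
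\end{proof}

\begin{theorem}\label{gen}
The group $\Pi^+(F)$ is generated by the actions on $\Res(F)$ of the $X_j$ with $j\in J$, and of the $H_i$ with $i\notin J$ adjacent to a node of $J$.
\end{theorem}

\begin{proof}
Let $H=\<H_i\mid i\in I\>$, let $U^+=\<U_\alpha\mid\alpha>0\>$, and let $N$ be generated by the $m(u)$ with $u$ in a simple root group.

We first show that $N/H=W$. For $h\in H$ and such a $u$, we have $m(u)hm(u)^{-1}=m(u)m(hu^{-1}h^{-1})h\in H$. So $H$ is normal in $N$, and the $m(u)$ with $u\in U_{\alpha_i}$ all have the same image $t_i$ in $N/H$, with $t_i^2=1$. Let $s_is_j$ have order $\ell\geq2$, and let $w=\cdots t_jt_it_j$ have $\ell-1$ factors. Then $w\alpha_i$ is a simple root $\alpha_k$, so (M2) gives $wt_iw^{-1}=t_k$. This is the braid relation for $t_i$ and $t_j$. Hence the natural surjection $N/H\to W$ is an isomorphism.

Next, $G=U^+NU^+$. It suffices to show that $mU^+n\subseteq U^+NU^+$ for $n\in N$ and $m=m(v)$, $v\in U_{\alpha_i}$. The positive root groups other than $U_{\alpha_i}$ generate a group normalised by $U_{\alpha_i}$ and by $m$. So we need only consider $mun$ with $1\neq u\in U_{\alpha_i}$. If $n^{-1}\alpha_i>0$, then $mun\in mnU^+$. Otherwise $(mn)^{-1}\alpha_i>0$. The element $u'=mum^{-1}\in U_{-\alpha_i}$ lies in $U_{\alpha_i}m(u')U_{\alpha_i}$, and $m(u')\in N$. Hence $mun=u'mn\in U^+m(u')mnU^+$.

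If $u_1nu_2$ fixes $F$, with $u_1,u_2\in U^+$, then so does $n$, and its image in $W$ lies in $\<s_j\mid j\in J\>$. Therefore $G_F$ is generated by $U_F$, $H$ and the $X_j$, $j\in J$. The group $U_F$ is trivial on $\Res(F)$. If $i\notin J$ is not adjacent to $J$, then $H_i$ fixes $C$ and centralises $\<X_j\mid j\in J\>$, which is transitive on the chambers of $\Res(F)$. So $H_i$ is trivial there too. Now apply Proposition~\ref{knarr}.
\end{proof}

\section{Projectivity groups for upper residues in embeddable polar spaces}\label{upper}

\subsection{Generation by reflections}
Let $U=\<e_1,\dots,e_k\>$, with $k=d+1<r$. Its upper residue is the polar space of $V'=\<e_{\pm1},\dots,e_{\pm k}\>^\perp$. Let $E$ be the group of isometries of $V'$ generated by its root groups. We write $e,e'$ for $e_{k+1},e_{-k-1}$, and omit the index $k+1$ from $d,\omega,u$ and $m$. By Theorem~\ref{gen} and \eqref{Hi}, the group $\Pi_\geq^+(U)$ is induced by
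\[M=\<E,\ d(t)\mid t\in\LL^\times\>.\]
Let $R$ be generated by the reflections of $V'$, and $R^+$ by the products of two of them.

\begin{lem}\label{refl}
We have $M=R^+$ in the separable orthogonal case, and $M=R$ otherwise.
\end{lem}

\begin{proof}
Put $P=\<e,e'\>$. An isometry that stabilises $P$, fixes $P^\perp$ pointwise and maps $e$ to $et$ has the form
\begin{equation}\label{borel}
d(t)u(0,\lambda),\qquad\lambda\in\Lambda.
\end{equation}

By \eqref{eichler}, each $u_i(a,\lambda)$ with $\lambda\neq0$ is a product of at most two reflections, and of exactly two in the separable orthogonal case. For $a\in e_j\LL$, choose $b\in V_0$ and $0\neq\mu\in q(b)$; then $u_i(a,0)=u_i(a+b,\mu)u_i(b,\mu)^{-1}$. Finally, $s[e',et]\,s[e,e']$ has the form \eqref{borel}. Hence $M\leq R$, and $M\leq R^+$ in the separable orthogonal case.

Now let $s$ be a reflection. Singular vectors span $V'$, so $a=v-sv\neq0$ for some singular $v$. The fixed hyperplane of $s$ is orthogonal to $a$. If $f(sv,v)=0$, then $a$ would be a singular vector of $\rad f$, which is impossible. So $v$ and $sv$ span opposite points, and the fixed hyperplane is $a^\perp$. After conjugating by an element of $E$, we have $v\in e\LL$ and $sv\in e'\LL$. Then $\omega^{-1}s$ has the form \eqref{borel}. Since $\omega$ normalises $M$, this shows that every reflection lies in $\omega M$. As $\omega^2=d(\eps)\in M$, we get $R^+\leq M$.

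If the space is not separable orthogonal, choose $a\in\rad f$ and $0\neq\lambda\in q(a)$. By \eqref{mi}, we have $m(a,\lambda)=d(-\eps\lambda)\omega$. So $\omega\in M$ and $R\leq M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}$(iii)$]
Lemma~\ref{refl} gives $\Pi_\geq^+(U)$. For $a\in V_0$ and $0\neq\lambda\in q(a)$, the element
\begin{equation}\label{n}
n=m_1(a,\lambda)\cdots m_k(a,\lambda)
\end{equation}
maps $U$ to the opposite subspace $\<e_{-1},\dots,e_{-k}\>$. The upper perspectivity between these two subspaces is the identity of $V'$. So $\rho_n$ acts on $V'$ as $s_{a,\lambda}^k$. In the separable orthogonal case $s_{a,\lambda}$ is a reflection of order $2$. In the other cases we take $a\in\rad f$ and obtain the identity. Proposition~\ref{knarr} now gives $\Pi_\geq(U)$.

It remains to compare $R^+$ with $R$ in these other cases. The $u(a,\lambda)$ with $a\in\rad f$ form a non-trivial group $Z$ whose non-trivial elements are reflections. If $|Z|\geq3$, a product of three of them is trivial, so $R^+=R$. Suppose $Z=\{1,u(a,\lambda)\}$. Then $(at,t^\sigma\lambda t)=(a,\lambda)$ for all $t\neq0$.

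If $a=0$, then $\Lambda=\{0,\lambda\}$, so the characteristic is $2$ and $\LL\neq\FF_2$. The map $t\mapsto t^{-1}=\lambda^{-1}t^\sigma\lambda$ is additive, and $(1+t)(1+t^{-1})=1$ gives $t^2+t+1=0$ for $t\notin\FF_2$. Thus inversion is squaring, so squaring is additive, $\LL$ is commutative, and $\LL=\FF_4$. The space is then Hermitian and has reflections of order $3$, so $R^+=R$.

If $a\neq0$, then $\LL=\FF_2$, the space is symplectic of rank $\ell=r-k$, and $R\cong\Sp_{2\ell}(2)$. This group is simple for $\ell\geq3$. For $\ell=1,2$ it is the symmetric group of degree $3$ or $6$, with the reflections as transpositions, and $R^+\neq R$.
\end{proof}

\subsection{Collineations fixing a geometric hyperplane}
This subsection serves only to compare our reflections with those of \cite{BM}. Call $V'$ \emph{exceptional} if $\dim V'=4$, $\LL$ is a quaternion algebra, and $\Lambda$ has dimension $1$ over the centre. We use two classical facts. First, if $V'$ has rank at least $2$ and is not exceptional, then every collineation of its (thick) polar space is induced by a semilinear similitude \cite[8.6, 8.7]{Tits}; see also \cite{CGP}. Secondly, if $\eps=-1$, $1\in\Lambda$ and $\sigma\neq\id$, then $\Lambda$ generates $\LL$ as a ring, unless $\Lambda$ is a field over which $\LL$ is a separable quadratic extension or a quaternion algebra \cite[(23.23)]{TW}.

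\begin{lem}\label{geom}
Let $V'$ have rank at least $2$ and not be exceptional. A non-trivial collineation $\theta$ fixes a geometric hyperplane pointwise if, and only if, it is a reflection.
\end{lem}

\begin{proof}
Only the direct implication needs proof. Let $p$ be a point with $\theta p\neq p$. Every line through $p$ contains a fixed point, which is collinear to $\theta p$. Since $p^\perp\not\subseteq(\theta p)^\perp$, it follows that $p$ is opposite $\theta p$, and that all points collinear to both are fixed.

Let $g$ induce $\theta$, with companion automorphism $\tau$. Let $p=v\LL$ and $v'=gv$. Write $V_1=\<v,v'\>^\perp=e\LL\oplus V_2\oplus e'\LL$, where now $e,e'$ is any pair of singular vectors of $V_1$ with $f(e',e)=1$, and $V_2$ is orthogonal to both. The map $g$ fixes all singular points of $V_1$. Scale $g$ so that $ge'=e'$, and let $ge=ec$. The fixed points $-e\lambda+a+e'$ show that $ga=a$ and $c\lambda^\tau=\lambda$ for all $a\in V_2$ and $\lambda\in q(a)$. If $V_2\neq0$, this gives $\tau=\id$ and $c=1$. If $V_2=0$, then $\Lambda\neq0$, and we rescale the form so that $\eps=-1$ and $1\in\Lambda$. Then $c=1$ and $\tau$ fixes $\Lambda$ pointwise. So either $\tau=\id$, or $\LL/\Lambda$ is a separable quadratic field extension and $\tau=\sigma$.

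For $t\in\LL$, the point $v+et$ is not fixed. There is a singular vector $w=e'+es+z$, with $s\in\LL$ and $z\in\<v,v'\>$, orthogonal to $v+et$ and to its image $v'+et^\tau$. By the first paragraph $w$ spans a fixed point, and so $gw=w$.

Suppose $\tau=\sigma\ne\id$. Then $s=s^\sigma\in\Lambda$, so $z$ is singular. But $z=z_1t^\sigma+z_2t$, where $z_1\in v'\LL$ and $z_2\in v\LL$ satisfy $f(v,z_1)=f(v',z_2)=1$. Hence $t^2f(z_1,z_2)\in\Lambda$ for all $t$, which is impossible in a separable quadratic extension. Therefore $g$ is linear and is the identity on $V_1$. For $t=1$ we have $z\neq0$, so $g$ is an isometry fixing the hyperplane $V_1\oplus z\LL$ pointwise.
\end{proof}

\begin{exm}\label{quat}
Let $\LL$ be Hamilton's quaternions over $\QQ$, and give $V'=\LL^4$ the skew-Hermitian form $f$ with diagonal matrix $(i,i,i,-i)$. It has Witt index $2$, and defines a point residue of a polar space of rank $3$. Let $h$ be the Hermitian form with diagonal matrix $(1,1,1,-1)$ on $Y=\QQ(i)^4$. For $a,b\in Y$,
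\[f(a+bj,a+bj)=i\bigl(h(a,a)-h(b,b)\bigr)+2i\,h(a,b)j.\]
A singular $2$-space meeting $Y$ trivially would contain a vector $a+bj$ with $b=(0,0,0,1)$. Then $h$ would be negative definite on the $2$-space $\<a,b\>$, which is absurd. As $h$ has Witt index $1$, the singular points spanned by vectors of $Y$ form an ovoid, hence a geometric hyperplane. Left multiplication of the coordinates by $1+i$ fixes it pointwise and multiplies $f$ by $2$. Since $2$ is not a rational square, this collineation is not induced by an isometry. By Theorem~\ref{main}$(iii)$, neither it nor its product with a reflection is a projectivity.
\end{exm}

\section{Projectivity groups for projective residues in embeddable polar spaces}\label{lower}

\begin{proof}[Proof of Theorem~\ref{main}$(i)$ and $(ii)$ for embeddable $\Delta$]
Let $U=\<e_1,\dots,e_k\>$ with $2\leq k\leq r$. The groups $X_1,\dots,X_{k-1}$ induce the group generated by all elations of $U$, and the $X_j$ with $j>k$ are trivial on $U$. By Theorem~\ref{gen}, only $H_k$ has to be added.

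If $k<r$, then by \eqref{Hi} it induces all matrices $\mathrm{diag}(1,\dots,1,t)$, and we obtain $\PGL(U)$. If $k=r$, then by \eqref{mi} the generator $m_r(a,\lambda)m_r(b,\mu)$ induces $\mathrm{diag}(1,\dots,1,\eps\lambda\mu^{-\sigma})$, and these factors run through the norm set. A subgroup of $\PGL(U)$ containing the elations is normal, so we obtain all homologies with these factors. If $c\neq1$, every elation is a quotient of two homologies with factor $c$ and the same axis. So the elations are redundant unless the norm set is $\{1\}$, as it is over $\FF_2$.

Finally, for $n$ as in \eqref{n}, the map $\rho_n$ sends a subspace $S\subseteq U$ to $(nS)^\perp\cap U$. This is the duality defined by the $\sigma$-sesquilinear form $f(nv,w)=-\eps\sum_{i=1}^k x_i^\sigma\lambda^{-1}y_i$ on $U$.
\end{proof}

\begin{remark}\label{normset}
In \cite[Section~7.2.2]{BM}, where $\eps=1$, the norm set consists of the non-zero elements $\mu\lambda+f(b,a)+1$ with $a,b\in V_0$, $\lambda\in q(a)$ and $\mu\in q(b)$. If $\lambda=0$, then $a=0$ and this element is $1\in TT$. Otherwise $\lambda^{-1}\in q(a\lambda^{-1})$, and the element equals $\kappa\lambda$ with
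\[\kappa=\mu+f(b,a\lambda^{-1})+\lambda^{-1}\in q(b+a\lambda^{-1}).\]
As $b$ and $\mu$ vary, $\kappa$ runs through $T\cup\{0\}$. So that set is $TT$.
\end{remark}

\section{Projectivity groups in non-embeddable polar spaces}\label{nonemb}

\subsection{Auxiliary results}
In this subsection $\Delta$ is either of the buildings of Section~\ref{exc}. We first identify the groups $\mathsf S_n(\A)$. Recall that a similitude of a non-singular quadratic form of even dimension is \emph{direct} if, over the algebraic closure, it preserves both families of maximal singular subspaces.

\begin{lem}\label{S}
For odd $n$ we have $\mathsf S_n^0(\A)=\mathsf S_n(\A)$. If the standard involution is non-trivial, then for every $n$ the group $\mathsf S_n(\A)$ is induced by the group of all direct similitudes. If it is trivial, then $\mathsf S_n(\A)$ contains all reflections.
\end{lem}

\begin{proof}
Let $E$ be generated by the root groups, and let $k\in\K^\times$. The $d_i(k)$ normalise $E$ and are conjugate under $E$. By \eqref{mi}, $d_1(k)^2=m_1(k,k^2)m_1(1,1)^{-1}\in E$. So for odd $n$ we have $k^{-1}h_k=d_1(k)\cdots d_n(k)\in d_1(k)E$.

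Suppose the involution is non-trivial. Then $q$ is separable of even dimension, and $h_t$ is direct, because over the algebraic closure the $h_t$ form a connected family containing the identity. By Witt cancellation, the factor $c$ of a similitude satisfies $c\nu\cong\nu$, so it is a norm. Hence a direct similitude is the product of some $h_t$ and a direct isometry. The direct isometries form the group $R^+$, by the Cartan--Dieudonn\'e theorem \cite{Die}, and Lemma~\ref{refl} applies.

If the involution is trivial, then either $\rad f\neq0$, or $\A=\K$ has characteristic not $2$ and $-1$ is a product of $2n+1$ reflections. In both cases Lemma~\ref{refl} gives the claim.
\end{proof}

In particular $\mathsf S_1(\OO)$ is the group denoted by $\PGL_2^+(\OO)$ in \cite{BM} and in Theorem~\ref{main}.

\begin{lem}\label{hua}
Let $i\neq j$. If $i$ and $j$ are not adjacent, then $H_i$ is trivial on $P_j$. Otherwise it induces on $P_j$ the group generated by
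\begin{compactenum}[$(a)$]
\item the multiplications by $\K^\times$, if $\alpha_i$ is long;
\item the multiplications by $\nu(\A^\times)$, if $\alpha_i$ is short and $\alpha_j$ is long;
\item the left multiplications by $\A^\times$, if both are short and $i$ is the end node, and the right multiplications, if both are short and $j$ is the end node.
\end{compactenum}
If both are short, then some element of $\<X_i,X_j\>$ stabilises $\Sigma$, maps $\alpha_i$ to $\alpha_j$, and carries $P_i$ to $P_j$ by $a\mapsto\pm a$ under conjugation. Moreover, $\<X_j,H_i\>$ then induces $\mathsf S_1(\A)$ on $P_j$.
\end{lem}

\begin{proof}
For non-adjacent nodes, $H_i$ centralises $X_j$. Cases $(a)$ and $(b)$ are \eqref{Hi} and \eqref{mi} for $Q_2(\A)$ or $Q_3(\A)$. In $\PG(2,\A)$, the elation $u\colon(x,y)\mapsto(x,y+tx)$ has $m(u)\colon(x,y)\mapsto(-t^{-1}y,tx)$. This gives the left multiplications in $(c)$. The dual plane, which is coordinatised by the opposite algebra, gives the right ones. For $t=1$, the element $m(u)$ conjugates the translation by $(a,0)$ to the translation by $(0,a)$. Dually, an element $m(u')$ of the other simple root conjugates $(x,y)\mapsto(x,y+ax)$ to the translation by $(0,\pm a)$. Their quotient is the required element.

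It follows that, for both short nodes, $X_j$ acts on $P_j$ as the root groups act on $Q_1(\A)$. By \eqref{mi}, the element $m_1(1,1)$ acts on $Q_1(\A)$ as $a\mapsto-a^{-1}$, and this map conjugates right multiplications to left ones. So $\<X_j,H_i\>$ induces $\mathsf S_1^0(\A)=\mathsf S_1(\A)$.
\end{proof}

For the general groups we use the following observation. Suppose that $n\in G$ stabilises $\Sigma$ and acts as $-1$ on $\Phi_J^\perp$, so that $nF$ is opposite $F$. The $U_\alpha$ with $\alpha\in\Phi_J$ fix $F$ and $nF$, and therefore commute with $nF\per F$. Hence \emph{$\rho_n$ conjugates the root elations of $\Res(F)$ exactly as $n$ does}. In particular, $\rho_n$ is trivial on each component of $\Res(F)$ whose root groups $n$ centralises. For each long root $2\xi_i$, choose $1\neq u\in U_{2\xi_i}$ and put $n_i=m(u)$.

\begin{lem}\label{odd}
The element $n_i$ centralises $U_\alpha$ for every root $\alpha\perp\xi_i$. If $\alpha_j=\xi_i-\xi_{i+1}$ is a short simple root, then $n_in_{i+1}$ acts on $P_j$ as $a\mapsto k\overline a^{-1}$, for some $k\in\K^\times$.
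\end{lem}

\begin{proof}
The roots in the plane spanned by $\alpha$ and $\xi_i$ form a system of type $\mathsf A_1\times\mathsf A_1$ or $\mathsf B_2$. In the first case (M1) applies. In the second, $\alpha$ is long and the system is $W$-conjugate to that of the double bond. By (M1) we may then compute in $Q_2(\A)$. There the root groups of two orthogonal long roots are, up to conjugacy, $u_1(e_2\K,0)$ and $u_1(e_{-2}\K,0)$, and these commute by \eqref{eichler}.

For the second assertion we may assume that $j$ lies on the double bond, because the element in Lemma~\ref{hua} permutes $\xi_1,\xi_2,\xi_3$. In $Q_2(\A)$, the long root groups are trivial on $V_0=\A$. So $n_in_{i+1}$ is an isometry that is trivial on $\A$, with $e_2\mapsto e_{-2}c$ and $e_{-2}\mapsto e_2c^{-1}$ for some $c\in\K^\times$. It maps $-e_2\nu(a)+a+e_{-2}$ to $e_2c^{-1}+a-e_{-2}c\nu(a)$, which has coordinate $-c^{-1}\overline a^{-1}$.
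\end{proof}

\begin{lem}\label{plane}
\begin{compactenum}[$(a)$]
\item Let $\rho$ be a duality of $\PG(2,\A)$ that acts as $-1$ on the roots of $\Sigma$, and as $a\mapsto k_j\overline a^{-1}$ on $P_j$, where $k_j\in\K^\times$ and $j=1,2$. Then $\rho\in\delta\,\PSL_3(\A;\K)$.
\item The group $\PSL_3(\OO;\K)$ is the full projective group of $\PG(2,\OO)$, that is, the group of collineations inducing a projectivity on a line.
\end{compactenum}
\end{lem}

\begin{proof}
$(a)$ The collineation $\delta^{-1}\rho$ fixes $\Sigma$ and multiplies both coordinates by elements of $\K^\times$. By rigidity it is $(x,y)\mapsto(kx,k'y)$ with $k,k'\in\K^\times$. This is a product of two conjugates of the defining homologies.

$(b)$ Elations and homologies are projective. Conversely, by Proposition~\ref{knarr} applied to the plane, a projective collineation can be multiplied by elations so as to fix a line pointwise. It is then an elation or a homology. In the second case it is conjugate, by elations, to a homology with centre $(0,0)$ and axis $[\infty]$. Such a homology is $(x,y)\mapsto(xc,yc)$, with $(mx)c=m(xc)$ for all $m,x$. So $c$ lies in the nucleus of $\OO$, which is $\K$.
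\end{proof}

\subsection{Points, lines and planes}
\begin{proof}[Proof of Theorem~\ref{main} for non-embeddable $\Delta$]
Let $C=\{p,L,\pi\}$. For each of these three vertices, Theorem~\ref{gen} adds a single group $H_i$ to the root groups of the residue. Its action is determined by Lemma~\ref{hua} and rigidity.

On $\Res(p)=Q_2(\OO)$, the group $H_1$ induces the group generated by the $h_t$. So $\Pi^+(p)=\mathsf S_2^0(\OO)$. By Lemma~\ref{odd}, $\rho_{n_1}$ is trivial, so $\Pi(p)=\Pi^+(p)$.

The upper residue of $L$ is $P_3$. On it $X_3$ induces $\PSL_2(\K)$, and $H_2$ the multiplications by norms. Squares are norms, so we obtain the elements of $\PGL_2(\K)$ whose determinant is a norm. On the lower residue $P_1$ we obtain $\mathsf S_1(\OO)$. The map $\rho_{n_1n_2}$ is trivial on $P_3$, and is $a\mapsto k\overline a^{-1}$ on $P_1$. Modulo $\mathsf S_1(\OO)$, the latter is the standard involution.

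On $\pi$, the group $H_3$ induces the homologies $(x,y)\mapsto(kx,ky)$. So $\Pi^+(\pi)=\PSL_3(\OO;\K)$, the full projective group. By Lemmas~\ref{odd} and~\ref{plane}, we have $\rho_{n_1n_2n_3}\in\delta\,\Pi^+(\pi)$.
\end{proof}

\begin{exm}\label{real}
For the real octonions, $\Pi_\geq(L)=\PSL_2(\mathbb R)\neq\PGL_2(\mathbb R)$. An element of $\Pi(p)$ fixing $L$ is induced by $G_L$, so it acts on $P_3$ inside $\PSL_2(\mathbb R)$. The direct isometry $d_1(-1)$ of $Q_2(\OO)$ fixes $L$ and acts on $P_3$ as $k\mapsto-k$. Hence it does not belong to $\Pi(p)$.
\end{exm}

\section{Projectivity groups in buildings of type $\mathsf{F_4}$}\label{secF4}

The residue of type $\{2,3,4\}$ of $\mathsf F_4(\K,\A)$ is a polar space with planes over $\A$. A \emph{homology with factor $k\in\K^\times$} of it is a collineation that fixes pointwise the plane of $C$ and its opposite in $\Sigma$, and multiplies the coordinate on $P_2$ by $k$.

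\begin{theorem}\label{F4}
For a simplex $F$ of $\mathsf F_4(\K,\A)$ with irreducible residue of type $J$, the projectivity groups are as follows.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}\hline
J&\Pi^+(F)&\text{adjoin to obtain }\Pi(F)\\ \hline
\{1\},\{2\}&\PGL_2(\K)&\text{nothing}\\
\{3\},\{4\}&\mathsf S_1(\A)&a\mapsto\overline a\\
\{1,2\}&\PGL_3(\K)&\text{a linear polarity}\\
\{3,4\}&\PSL_3(\A;\K)&\text{a standard polarity}\\
\{2,3\}&\mathsf S_2(\A)&\text{nothing}\\
\{1,2,3\}&\mathsf S_3(\A)&\text{a reflection}\\
\{2,3,4\}&\<\text{root elations, homologies with factors in }\K^\times\>&\text{nothing}\\ \hline
\end{array}\]
\end{theorem}

\begin{proof}
The middle column follows from Theorem~\ref{gen}, Lemma~\ref{hua} and rigidity. This is immediate for $|J|=1$. For $J=\{3,4\}$, the group $H_2$ gives the homologies with factors in $\K^\times$, and so does $H_1$ for $J=\{2,3,4\}$. For $J=\{1,2\}$, the group $H_3$ gives the homologies with a norm as factor, and already the squares cover $\K^\times/\K^{\times3}\cong\PGL_3(\K)/\PSL_3(\K)$. For $J=\{2,3\}$, the group $H_4$ gives the $h_t$, and $H_1$ gives the $d_1(k)$. For $J=\{1,2,3\}$, the group $H_4$ gives the $h_t$, and $\mathsf S_3^0(\A)=\mathsf S_3(\A)$ by Lemma~\ref{S}.

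For the last column we use Lemma~\ref{odd}. If $J$ is $\{2,3,4\}$, $\{2,3\}$ or $\{2\}$, take $n=n_0$, $n_0n_1$ or $n_0n_1n_2$, respectively; then $\rho_n$ is trivial. Since $\alpha_1$ is $W$-conjugate to $\alpha_2$, a conjugate of $n_0n_1n_2$ does the same for $J=\{1\}$.

The element $n=n_0n_1n_2n_3$ acts as $-1$ on $\Phi$, and on each of $P_3$ and $P_4$ by a map $a\mapsto k\overline a^{-1}$. This settles $J=\{3\}$ and $J=\{4\}$. On $P_1$ and $P_2$ it induces projectivities interchanging $0$ and $\infty$, which by the first row have the form $a\mapsto ka^{-1}$. Lemma~\ref{plane}$(a)$, applied to $\A$ and to $\K$, now settles $J=\{3,4\}$ and $J=\{1,2\}$.

Finally let $J=\{1,2,3\}$. Then $\Phi_J^\perp$ is spanned by $\xi_0+\xi_1$, and we take $n=n_0n_1$. Both $\rho_n$ and the isometry $\omega_1$ of $Q_3(\A)$ centralise $X_2$ and $X_3$, and both act on $\Phi_J$ as the reflection fixing $\alpha_2$ and $\alpha_3$. So $\omega_1\rho_n$ fixes the apartment, $P_2$ and $P_3$ pointwise. On the plane $\<e_1,e_2,e_3\>$ it is therefore a homology with centre $\<e_1\>$ and axis $\<e_2,e_3\>$. By rigidity it equals some $d_1(k)$, and $\rho_n=\omega_1d_1(k)$ is a reflection.
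\end{proof}

Up to notation (see Lemma~\ref{S}), this is \cite[Table~1]{BM}, except for $J=\{3,4\}$, where that table has $\PGL_3(\A)$. The two groups can differ: $\PSL_3(\FF_4;\FF_2)=\PSL_3(\FF_4)$ has index $3$ in $\PGL_3(\FF_4)$.

\end{document}
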